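\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\newtheorem{example}{\sc Example}
\newtheorem{remark}{\sc Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}

\begin{document}

\title[Strong solutions and form-bounded interactions]{Strong solutions of particle systems with singular (form-bounded) interactions, uniformly in the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite and infinite systems of Brownian particles with form-bounded interactions are strongly well-posed for every initial configuration. The admissible strength of interaction does not depend on the number of particles.
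\end{abstract}

\maketitle

\section{Introduction and results}

\textbf{1.~}Let $I$ be a finite or countable set, and let $d \geq 3$. We study the system of stochastic differential equations (SDEs)
\begin{equation}
\label{sde}
X^i_t=X^i_0+\int_0^t b^i(s,X_s)ds+W^i_t, \qquad b^i(t,x):=\sum_{j \in I}a_{ij}K_{ij}(t,x^i,x^j),
\end{equation}
for particles $X^i$, $i \in I$, moving in $\R^d$. Here $W^i$ are independent Brownian motions on a filtered probability space $(\Omega,\F,\{\F_t\},\mathbf P)$ satisfying the usual conditions. The kernels $K_{ij}$ are Borel measurable, and the weights satisfy
\begin{equation}
\label{weights}
a_{ij} \geq 0, \qquad a_{ii}=0, \qquad \sum_j a_{ij} \leq 1, \qquad \sum_i a_{ij} \leq 1.
\end{equation}
The main example is the mean-field system $I=\{1,\dots,N\}$, $a_{ij}=\frac{1}{N-1}$. Another is an infinite lattice with nearest neighbour interactions. Two particles with a kernel $K_{12}(t,x,y)$ that does not depend on $y$ give a single SDE.

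\medskip

For a single SDE, strong well-posedness from every starting point was proved by Veretennikov \cite{V} for bounded drifts and by Krylov-R\"ockner \cite{KR} for drifts in the sub-critical Ladyzhenskaya-Prodi-Serrin class. R\"ockner-Zhao \cite{RZ} reached the critical class (see \cite{BFGM} for a.e.\,starting point), Krylov \cite{Kr} treated critical Morrey classes, and Kinzebulatov-Madou \cite{KM} treated form-bounded drifts with small form-bound. The last result was recently extended to multiplicative noise by Luo-Zhao \cite{LZ}, see also Boutiah-Kinzebulatov \cite{BK}. Some smallness is necessary: a large critical drift can rule out strong solutions even when the SDE is weakly well-posed \cite{LZ}.

In \cite{KM,LZ} the admissible form-bound depends on the dimension, because the Sobolev embedding theorem is used to pass from integral estimates to a fixed starting point. For $N$ particles the dimension is $Nd$, so this is a serious restriction. Kinzebulatov \cite[Theorem A]{K} constructed weak solutions of the mean-field system with general form-bounded kernels under an explicit condition that withstands the limit $N \to \infty$. However, strong existence and conditional uniqueness are obtained there only for form-bounds below a constant $c_{d,N}$ that tends to $0$ as $N \to \infty$. For sub-critical kernels, whose strength plays no role, strong well-posedness for every $N$ is due to Hao-R\"ockner-Zhang \cite{HRZ}.

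\medskip

The purpose of this paper is to remove the dependence on $N$. We prove strong existence and pathwise uniqueness for \eqref{sde} under a condition on the form-bound that involves only $d$ (Theorem \ref{thm1}). The initial configuration is arbitrary, e.g.\,all particles may start at one point, and there may be infinitely many of them.

\begin{definition*}
Fix a function $0 \leq g \in L^1_{\loc}([0,\infty[)$. A scalar or vector kernel $K(t,x,y)$ is form-bounded with form-bound $\delta>0$, written as $K \in \mathbf F_\delta$, if for a.e.\,$t>0$ and all $y \in \R^d$
\begin{equation}
\label{fb}
\|K(t,\cdot,y)\varphi\|_2^2 \leq \delta\|\nabla \varphi\|_2^2+\Bigl(g(t)+\frac{\delta}{t}\Bigr)\|\varphi\|_2^2, \qquad \varphi \in W^{1,2}(\R^d).
\end{equation}
\end{definition*}

Here $\|\cdot\|_2$ is the $L^2$ norm with respect to the Lebesgue measure. The function $g$ is the same for all kernels under consideration. The term $\delta/t$ admits a critical singularity in time.

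\begin{example}
Let $K=k(t,x-y)$ with $k \in L^q([0,\infty[,L^r(\R^d))$, $\frac{d}{r}+\frac{2}{q} \leq 1$, $r>d$, or with $k=k(z) \in L^d+L^\infty$. By the Sobolev embedding theorem and interpolation, $K \in \mathbf F_\delta$ for every $\delta>0$, with $g$ depending on $\delta$. So our results apply to such kernels regardless of their size.
\end{example}

\begin{example}
If $|K(t,x,y)| \leq \kappa|x-y|^{-1}$, then by Hardy's inequality $K \in \mathbf F_\delta$ with $\delta=4\kappa^2(d-2)^{-2}$ and $g=0$. This includes the attracting kernel
\begin{equation}
\label{hardy}
K(x,y)=-\kappa\frac{x-y}{|x-y|^2}.
\end{equation}
More generally, kernels $k(t,x-y)$ with $k(t,\cdot)$ bounded in the weak $L^d$ class or in the Morrey class $M_{2+\varepsilon}$ are form-bounded with $g=0$, see \cite{KM}.
\end{example}

\textbf{2.~}A solution of \eqref{sde} is a family of continuous adapted processes that satisfies \eqref{sde}, with the series and the integrals converging absolutely. It is strong if it is adapted to the completed filtration generated by $X_0$ and $W$. Uniqueness will be proved among solutions that have finite energy away from the initial time:
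\begin{equation}
\label{energy}
\tag{$E$}
\sup_{i \in I}\E\int_s^T|b^i(t,X_t)|^2dt<\infty \quad \text{ for all } 0<s<T.
\end{equation}
If $I$ is finite, it suffices to require that these integrals are finite a.s.\,(Remark \ref{stop_rem}). Nothing is required at $s=0$, where the energy is in general infinite.

Let $\dist(i,j)$ be the least $n \geq 0$ such that $(a^n)_{ij}>0$, where $a=(a_{ij})$.

\begin{theorem}
\label{thm1}
There is a constant $\delta_0=\delta_0(d)>0$ with the following property. Assume \eqref{weights}, and let $K_{ij} \in \mathbf F_\delta$ with $\delta \leq \delta_0$. Then, for every $\F_0$-measurable initial configuration $X_0$, system \eqref{sde} has a strong solution satisfying \eqref{energy}. Every solution that satisfies \eqref{energy} and has the same $X_0$ and $W$ coincides with it.

Moreover, let $p \geq 1$, $\varepsilon \in ]0,\frac12]$ and $\delta \leq \delta_0(d,p,\varepsilon)$. Then the solutions $X(x)$, $X(y)$ that start at $x,y \in (\R^d)^I$ satisfy, for all $i \in I$ and $t \leq T$, the following bounds.

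{\rm 1)} With $\eta:=\sup_j|x^j-y^j|$,
$$
\|X^i_t(x)-X^i_t(y)\|_{L^p(\Omega)} \leq C\bigl(\eta+\eta^{1-\varepsilon}t^{\frac{\varepsilon}{2}}\bigr).
$$

{\rm 2)} If $L \geq 0$ is an integer and $x^j=y^j$ whenever $\dist(i,j) \leq L$, then
$$
\|X^i_t(x)-X^i_t(y)\|_{L^p(\Omega)} \leq C2^{-L}\sqrt t.
$$
The constant $C$ depends only on $d,p,\varepsilon,\delta,g,T$. If $g=0$, it does not depend on $T$.
\end{theorem}

The estimate behind Theorem \ref{thm1} also compares the particles, path by path, with independent solutions of the McKean-Vlasov SDE
\begin{equation}
\label{mv}
\bar X_t=\bar X_0+\int_0^t\int_{\R^d} K(s,\bar X_s,y)\mu_s(dy)ds+W_t, \qquad \mu_s={\rm Law}(\bar X_s).
\end{equation}

\begin{theorem}
\label{thm2}
Let $p \geq 1$ and $K \in \mathbf F_\delta$ with $\delta \leq \delta_0(d,p)$. For every initial law $\mu_0$, SDE \eqref{mv} has a strong solution whose drift is a.s.\,square integrable on every $[s,T]$, $s>0$. It is unique, pathwise and in law, among solutions with this property.

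Suppose that in \eqref{sde} $K_{ij}=K$, $\sum_j a_{ij}=1$ for all $i$, and $X_0^i$ are independent with law $\mu_0$. Let $\bar X^i$ solve \eqref{mv} with data $(X_0^i,W^i)$. Then, with $C$ as in Theorem \ref{thm1},
\begin{equation}
\label{chaos}
\|X^i_t-\bar X^i_t\|_{L^p(\Omega)} \leq C\sqrt t\,\sup_j\Bigl(\sum_l a_{jl}^2\Bigr)^{\frac12}, \qquad t \leq T.
\end{equation}
\end{theorem}

For the mean-field system, \eqref{chaos} is the rate $N^{-1/2}$ that is classical for Lipschitz kernels \cite{S}. Pathwise convergence was proved in \cite{HRZ} for sub-critical kernels, with a rate for bounded kernels. Galeati-L\^e-Mayorcas \cite{GLM} obtained the rate $N^{-1/2}$ for fractional noises; in the Brownian case their kernels are H\"older continuous.

\medskip

Finally, if the singularity sits on the diagonal, then its strength can be arbitrary until a fixed fraction of the particles meet. Let $\mathcal O_m \subset \R^{Nd}$ be the open set of configurations in which at most $m$ particles share a position.

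\begin{theorem}
\label{thm3}
Consider the mean-field system with time-independent kernels $|K_{ij}(x,y)| \leq \kappa|x-y|^{-1}$, where $\kappa>0$ is arbitrary. Put $m:=1+\lfloor c_d(N-1)/\kappa \rfloor$, where $c_d:=\frac{d-2}{4}\sqrt{\delta_0(d)}$. For every $x \in \mathcal O_m$ there is a strong solution, defined up to a stopping time $\zeta>0$, that starts at $x$ and has no collisions on $]0,\zeta[$. If $\zeta<\infty$, it leaves every compact subset of $\mathcal O_m$ as $t \uparrow \zeta$. Every solution that starts at $x$ and has no collisions at positive times coincides with it during its lifetime.
\end{theorem}

\begin{remark}[On the smallness conditions]
The order $N/\kappa$ in Theorem \ref{thm3} is sharp, by the Bessel process argument of Fournier-Jourdain \cite{FJ}. Take kernel \eqref{hardy} and let exactly $k \geq 2$ particles start at some point. The sum $S_t$ of their squared distances to their centre of mass has, for small $t$, drift
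$$
(k-1)\Bigl(d-\frac{\kappa k}{N-1}\Bigr)+O(\sqrt{S_t}).
$$
Since $S_t \geq 0=S_0$, there is not even a weak solution if $k>d(N-1)/\kappa$. Taking $k=N$, we see that Theorem \ref{thm1} fails for large $\delta$. Our constant $\delta_0(d)$ is small, and we do not determine its optimal value.
\end{remark}

\begin{remark}[On long times]
Let time-independent kernels satisfy $\|K_{ij}(\cdot,y)\varphi\|_2^2 \leq \delta(\|\nabla\varphi\|_2^2+\|\varphi\|_2^2)$, and consider the confined system $dU^i=(-\frac12U^i+b^i(U))ds+dW^i$. Then $X_t:=\sqrt{1+t}\,U_{\log(1+t)}$ solves a system \eqref{sde} with $g=0$. So, for small $\delta$, the theorems give
$$
\|U^i_s(x)-U^i_s(y)\|_{L^p(\Omega)} \leq C(\eta+\eta^{1-\varepsilon})e^{-\frac{1-\varepsilon}{2}s},
$$
and, in the mean-field case, $\sup_{s \geq 0}\|U^i_s-\bar U^i_s\|_{L^p(\Omega)} \leq CN^{-1/2}$.
\end{remark}

\textbf{3.~}Let us describe the proof. As in \cite{D,RZ,KM}, we expand the derivative of the flow into iterated integrals. The point is that a term of order $n$ involves at most $2n$ particles. We estimate it in the space of these particles only. The cost of the dimension is then $C^n$, which is absorbed by the factor $\delta^{n/2}$. For this we need to replace any $n$ particles by Brownian motions, on one dyadic time interval, at a cost $C^n$ and whatever the past configuration was (Proposition \ref{prop2}). Multiplying the resulting matrix bounds over dyadic intervals, we find that a perturbation made at time $s$ grows by at most $(t/s)^{\varepsilon/2}$. A perturbation accumulated before time $s$ has size $\sqrt s$, so it is harmless. We use neither compactness on the Wiener space nor a weak uniqueness theorem.

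Several ingredients are borrowed. Proposition \ref{prop1}(\textit{ii}) is a weighted, driftless version of the energy argument of \cite[Prop.\,1]{KM}. Girsanov transforms of a few particles at a time were used in \cite{JTT}, and hierarchies of entropies of marginals in \cite{L}. The form of Proposition \ref{prop4} is modelled on Dobrushin's comparison theorem \cite{Do}. The view of $t=0$ as the remote past on the logarithmic time scale appears in \cite{LZ}.

\section{Proof of Theorem \ref{thm1}}

\subsection{Notations}
It suffices to work on $[0,T]$ with $T$ arbitrarily large. If $g=0$, put $t_k:=2^k$, $k \in \mathbb Z$, and take $T$ among these points. Otherwise, choose $H>0$ such that $T/H$ is an integer and the integral of $g$ over every subinterval of $[0,T]$ of length $H$ is at most $\delta$. Put $t_k:=2^kH$ for $k \leq 0$ and $t_k:=(k+1)H$ for $k \geq 0$. Set
$$
\I_k:=]t_k,t_{k+1}], \qquad h_k:=t_{k+1}-t_k.
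$$
Only the intervals $\I_k \subset [0,T]$ are considered. We have $h_k \leq h_{k+1} \leq 2h_k$, $\int_{\I_k}(g+\frac{\delta}{t})dt \leq 2\delta$, and
\begin{equation}
\label{grid}
h_k \leq t_k \leq C_*2^{k-m}t \quad \text{ for } t \in \I_m,\ k \leq m,
\end{equation}
where $C_*=1$ if $g=0$ and $C_*=2^{T/H}$ otherwise.

For a random variable $\xi$ and a process $f$ put
$$
[\xi]_p:=\|\xi\|_{L^p(\Omega)}, \qquad [f]_{p,k}:=\bigl[\|f\|_{L^2(\I_k)}\bigr]_p.
$$
Let $\E_{\F_t}$ denote conditional expectation, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product. Matrices carry the operator norm.

A family of processes $Y^i_t=Y^i_0+\int_0^t\beta^i_sds+W^i_t$, $i \in I$, with progressively measurable drifts, is called \textit{admissible} if there are scalar kernels $V_{ij} \in \mathbf F_\delta$ such that
$$
|\beta^i_t|^2 \leq \sum_j a_{ij}V^2_{ij}(t,Y^i_t,Y^j_t) \ \text{ a.e.}, \qquad \sup_i\E\int_{\I_k}|\beta^i_t|^2dt<\infty \ \text{ for all } k.
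$$
By the Cauchy-Schwarz inequality, every solution of \eqref{sde} that satisfies \eqref{energy} is admissible.

A drift $b'^i=\sum_j a_{ij}K'_{ij}$ is called \textit{regular} if the kernels $K'_{ij} \in \mathbf F_\delta$ are bounded together with their derivatives in $(x,y)$, and only finitely many of them are non-zero. It generates a smooth flow $\Phi_{s,t}$, driven by $W$. We write $J^{ij}_{s,t}(x):=\partial\Phi^i_{s,t}(x)/\partial x^j$ for the $d \times d$ blocks of its derivative.

\subsection{Some estimates}
We begin with Brownian motion in an arbitrary dimension $D$. What matters is that $D$ enters the bounds only through the prefactor.

\begin{proposition}
\label{prop1}
Let $r_0<r_1<r_2$ with $r_2-r_1 \leq 12(r_1-r_0)$. Let $B$ be a Brownian motion in $\R^D$ that starts at time $r_0$ at an arbitrary point. Let $f_1,f_2,\dots$ be real Borel functions on $[r_1,r_2] \times \R^D$ such that, for a.e.\,$t$ and all $\varphi \in W^{1,2}(\R^D)$,
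$$
\|f_l(t,\cdot)\varphi\|_2^2 \leq \delta\|\nabla\varphi\|_2^2+\gamma(t)\|\varphi\|_2^2, \qquad \text{where } \gamma \geq 0,\ \int_{r_1}^{r_2}\gamma dt \leq 6\delta.
$$
There is an absolute constant $c>1$ such that:

{\rm(\textit{i})} $\E\exp\bigl(\frac{1}{8\delta}\int_{r_1}^{r_2}f_1^2(t,B_t)dt\bigr) \leq c^D$.

{\rm(\textit{ii})} If $f_l$ are bounded together with their spatial derivatives, then for all $n \geq 1$ and $1 \leq \alpha_l \leq D$,
$$
\biggl|\E\int_{r_1<s_1<\dots<s_n<r_2}\prod_{l=1}^n\nabla_{\alpha_l}f_l(s_l,B_{s_l})ds_1 \dots ds_n\biggr| \leq c^D(16\sqrt\delta)^n.
$$
\end{proposition}

\begin{proof}
By translation and parabolic scaling we may assume that $B_{r_0}=0$ and $r_1-r_0=1$. Put $\omega(x):=\exp(-\sum_{k=1}^D|x_k|)$, so that $\|\omega\|_2=1$ and $|\nabla\omega|=\sqrt D\,\omega$. Define
$$
Q_t(u):=\|\omega\nabla u\|_2^2+\bigl(D+\gamma(t)/\delta\bigr)\|\omega u\|_2^2.
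$$
Then
\begin{equation}
\label{Q}
\|\nabla(\omega u)\|_2^2 \leq 2Q_t(u), \qquad \|f_l(t,\cdot)\omega u\|_2^2 \leq 2\delta Q_t(u).
\end{equation}
Let $u$ be a bounded solution of $\partial_tu+\frac12\Delta u+G=0$ on $[r_1,r_2]$, with $G$ bounded and $u(r_2)$ constant. We multiply the equation by $2\omega^2u$, integrate by parts and use $2\sqrt D\|\omega u\|_2\|\omega\nabla u\|_2 \leq \frac12\|\omega\nabla u\|_2^2+2D\|\omega u\|_2^2$. This gives
$$
-\frac{d}{dt}\|\omega u\|_2^2+\frac12Q_t(u) \leq \Bigl(\frac52D+\frac{\gamma}{2\delta}\Bigr)\|\omega u\|_2^2+2\langle G,\omega^2u\rangle.
$$
Put $\chi(t):=\exp\bigl(-\int_t^{r_2}(\frac52D+\frac{\gamma}{2\delta})ds\bigr)$. Then $e^{-33D} \leq \chi \leq 1$, and
\begin{equation}
\label{en}
e^{-33D}\|\omega u(r_1)\|_2^2+\frac12\int_{r_1}^{r_2}\chi Q_t(u)dt \leq \|\omega u(r_2)\|_2^2+2\int_{r_1}^{r_2}\chi\langle G,\omega^2u\rangle dt.
\end{equation}
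Also, $B_{r_1}$ has the standard Gaussian density $\rho$, so
\begin{equation}
\label{gauss}
|\E u(r_1,B_{r_1})| \leq \|\omega^{-1}\rho\|_2\|\omega u(r_1)\|_2=c_1^D\|\omega u(r_1)\|_2
\end{equation}
with an absolute constant $c_1$.

(\textit{i}) By monotone convergence we may assume that $f_1$ is bounded. By the Feynman-Kac formula, the expectation equals $\E u(r_1,B_{r_1})$, where $G=\frac{1}{8\delta}f_1^2u$ and $u(r_2)=1$. By \eqref{Q}, $2\langle G,\omega^2u\rangle \leq \frac12Q_t(u)$. Hence $\|\omega u(r_1)\|_2^2 \leq e^{33D}$, and \eqref{gauss} applies.

(\textit{ii}) Put $u_{n+1}:=1$. For $l=n,\dots,1$, let $u_l$ be the solution with $G=G_l:=(\nabla_{\alpha_l}f_l)u_{l+1}$ and $u_l(r_2)=0$. By the Markov property, the expectation equals $\E u_1(r_1,B_{r_1})$. Integrating by parts, we have
\begin{align*}
|\langle G_l,\omega^2u_l\rangle| & \leq \|f_l\omega u_l\|_2\|\nabla(\omega u_{l+1})\|_2+\|f_l\omega u_{l+1}\|_2\|\nabla(\omega u_l)\|_2 \\
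& (\text{we apply \eqref{Q}}) \\
& \leq 4\sqrt\delta\,Q_t(u_l)^{\frac12}Q_t(u_{l+1})^{\frac12}.
\end{align*}
So, with $q_l^2:=\int_{r_1}^{r_2}\chi Q_t(u_l)dt$, inequality \eqref{en} becomes
$$
e^{-33D}\|\omega u_l(r_1)\|_2^2+\tfrac12q_l^2 \leq 8\sqrt\delta\,q_lq_{l+1}.
$$
Thus $q_l \leq 16\sqrt\delta\,q_{l+1}$, while $q_{n+1}^2 \leq 12D+6$. It follows that
$$
\|\omega u_1(r_1)\|_2^2 \leq e^{33D}(6D+3)(16\sqrt\delta)^{2n},
$$
and \eqref{gauss} ends the proof.
\end{proof}

From now on $\delta \leq \frac{1}{384}$. The next proposition compares a finite group of particles with Brownian motion. For a finite set $S \subset I$ put $Y^S:=(Y^i)_{i \in S}$.

\begin{proposition}
\label{prop2}
There is $C_1=C_1(d)$ such that, for every admissible $Y$, every finite $S \subset I$ and every $k$:

{\rm(\textit{i})} $\E_{\F_{t_{k-2}}}\exp\bigl(3\sum_{i \in S}\int_{t_{k-1}}^{t_{k+1}}|\beta^i_t|^2dt\bigr) \leq C_1^{|S|}$.

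{\rm(\textit{ii})} For every Borel functional $\Psi \geq 0$ of the path on $[t_{k-1},t_{k+1}]$,
$$
\E_{\F_{t_{k-2}}}\Psi(Y^S) \leq C_1^{|S|}\sup_z\bigl(\E\Psi^2(z+B)\bigr)^{\frac12},
$$
where $B$ is a Brownian motion in $\R^{d|S|}$ with $B_{t_{k-1}}=0$.
\end{proposition}

\begin{proof}
(\textit{i}) Put $s:=t_{k-2}$. It suffices to bound the expectation with respect to $\mathbf P(\cdot\,|A)$ for every $A \in \F_s$ of positive probability. Conditioning on $A$ does not affect our hypotheses on $[s,t_{k+1}]$, so we keep writing $\mathbf P$ for the conditional measure. We proceed in three steps.

1.~Fix $\ell>0$ and define
$$
\Theta:=\ell \wedge 3\sum_{i \in S}\int_{t_{k-1}}^{t_{k+1}}|\beta^i_t|^2dt, \qquad d\mathbf Q:=\frac{e^\Theta}{\E e^\Theta}d\mathbf P.
$$
The relative entropy of $\mathbf Q$ with respect to $\mathbf P$ is $\mathcal H=\E^{\mathbf Q}\Theta-\log\E e^\Theta$. The density of $\mathbf Q$ is bounded above and below. By Girsanov's theorem, there are square integrable, progressively measurable $v^i$ such that $W^i_t-W^i_s-\int_s^tv^idr$ are independent $\mathbf Q$-Brownian motions. Moreover (cf.\,\cite{F}),
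\begin{equation}
\label{foellmer}
\sum_{i \in I}\E^{\mathbf Q}\int_s^{t_{k+1}}|v^i_t|^2dt \leq 2\mathcal H.
\end{equation}
Indeed, let $Z$ be the stochastic exponential of a finite sum $\sum_i\int v^idW^i$. Then $\E Z \leq 1$, so Jensen's inequality gives $\mathcal H \geq \E^{\mathbf Q}\log Z=\frac12\sum_i\E^{\mathbf Q}\int|v^i|^2dt$.

2.~Consider the intervals
$$
A_0:=[t_{k-1},t_{k+1}], \qquad A_n:=[s+2^{-n}h_{k-2},s+2^{-n+1}h_{k-2}], \quad n \geq 1.
$$
Each $A_{n+1}$ immediately precedes $A_n$, and $|A_n| \leq 12|A_{n+1}|$. Put
$$
e_{in}:=\E^{\mathbf Q}\int_{A_n}|\beta^i_t|^2dt, \qquad w_{in}:=\E^{\mathbf Q}\int_{A_n}|v^i_t|^2dt, \qquad z:=e+w.
$$
The array $e$ is bounded, since $Y$ is admissible and $d\mathbf Q/d\mathbf P \leq e^\ell$.

We use a standard consequence of the Gibbs variational inequality (see e.g.\,\cite{BD}). If, under $\mathbf Q$, a process $U$ has unit diffusion matrix and drift $\vartheta$ on some time interval, and $\Psi \geq 0$ is a functional of its path, then
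$$
\E^{\mathbf Q}\Psi(U) \leq \sup_u\log\E e^{\Psi(u+B)}+\frac12\E^{\mathbf Q}\int|\vartheta_t|^2dt.
$$
We apply it to $U=(Y^i,Y^j)$ on $A_{n+1} \cup A_n$, with drift $(\beta^i+v^i,\beta^j+v^j)$. By Fubini's theorem, \eqref{fb} implies the same inequality on $\R^{2d}$, so Proposition \ref{prop1}(\textit{i}) yields
$$
\frac{1}{8\delta}\E^{\mathbf Q}\int_{A_n}V_{ij}^2(t,Y^i_t,Y^j_t)dt \leq 2d\log c+z_{in}+z_{i,n+1}+z_{jn}+z_{j,n+1}.
$$
Multiplying by $8\delta a_{ij}$ and summing over $j$, we obtain
\begin{equation}
\label{hier}
e \leq 16\delta d\log c+32\delta\,\Pi(e+w),
\end{equation}
where
$$
(\Pi z)_{in}:=\frac14\Bigl(z_{in}+z_{i,n+1}+\sum_ja_{ij}(z_{jn}+z_{j,n+1})\Bigr).
$$

3.~By \eqref{weights}, the row sums and the column sums of $\Pi$ are at most $1$. Since $e$ is bounded and $32\delta \leq \frac12$, we can iterate \eqref{hier}:
$$
e \leq 32\delta d\log c+\sum_{r \geq 1}(32\delta\Pi)^rw.
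$$
By \eqref{foellmer}, the entries of $w$, and hence those of $\Pi^rw$, add up to at most $2\mathcal H$. Therefore $\sum_{i \in S}e_{i0} \leq 32\delta d|S|\log c+128\delta\mathcal H$, and
$$
\log\E e^\Theta \leq 3\sum_{i \in S}e_{i0}-\mathcal H \leq 96\delta d|S|\log c+(384\delta-1)\mathcal H \leq d|S|\log c.
$$
Letting $\ell \to \infty$, we obtain (\textit{i}) with $C_1=c^d$.

(\textit{ii}) Put $M:=\sum_{i \in S}\int_{t_{k-1}}^{t_{k+1}}\beta^idW^i$, $\langle M\rangle:=\sum_{i \in S}\int_{t_{k-1}}^{t_{k+1}}|\beta^i|^2dt$ and $Z:=e^{-M-\frac12\langle M\rangle}$. By (\textit{i}), Novikov's condition holds. So, under $Zd\mathbf P$, the process $Y^S$ is a Brownian motion on $[t_{k-1},t_{k+1}]$. By the Cauchy-Schwarz inequality,
$$
\bigl(\E_{\F_s}\Psi(Y^S)\bigr)^2 \leq \E_{\F_s}\bigl(\Psi^2(Y^S)Z\bigr)\E_{\F_s}Z^{-1} \leq \sup_z\E\Psi^2(z+B)\,\E_{\F_s}Z^{-1}.
$$
Finally, $(\E_{\F_s}Z^{-1})^2 \leq \E_{\F_s}e^{2M-2\langle M\rangle}\,\E_{\F_s}e^{3\langle M\rangle} \leq C_1^{|S|}$.
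\end{proof}

\begin{remark}
\label{stop_rem}
If $I$ is finite, the second condition in the definition of admissibility follows from the first one and the a.s.\,finiteness of $\int_{\I_k}|\beta^i|^2dt$ for all $i,k$. Indeed, the proof of (\textit{i}) uses only the interval $[t_{k-2},t_{k+1}]$. Switch off all drifts at the first time when $\sum_i\int_{t_{k-2}}^t|\beta^i|^2dr$ reaches $n$. The proof applies to the modified process, with a bound independent of $n$, and we let $n \to \infty$.
\end{remark}

We record three consequences, valid for every admissible $Y$ and $j \neq l$. First, by Propositions \ref{prop2}(\textit{ii}) and \ref{prop1}(\textit{i}), for all $V \in \mathbf F_\delta$ and $r \geq 1$,
\begin{equation}
\label{mom}
[V(\cdot,Y^j,Y^l)]_{r,k} \leq C(d,r), \qquad \text{and so} \qquad [\beta^j]_{r,k} \leq C(d,r).
\end{equation}
Second, by \eqref{mom} and \eqref{grid},
\begin{equation}
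\label{displ}
\E\sup_{s \leq t}|Y^j_s-Y^j_0| \leq C\sqrt t.
\end{equation}
Third, the density of $B_t$ is bounded on $\I_k$, so Proposition \ref{prop2}(\textit{ii}) gives the Krylov-type bound
\begin{equation}
\label{krylov}
\E\int_{\I_k}|f(t,Y^j_t,Y^l_t)|dt \leq C_k\|f\|_{L^2(\I_k \times \R^{2d})}.
\end{equation}

We now estimate the derivative of the flow block by block.

\begin{proposition}
\label{prop3}
For every $p \geq 1$ there is $C_2=C_2(d,p)$ with the following property. Assume that $3C_2\sqrt\delta<1$ and define the $I \times I$ matrix
$$
R:=\sum_{n \geq 0}(C_2\sqrt\delta)^n({\rm Id}+a)^n.
$$
Then, for every regular drift, every admissible $Y$, and all $s \leq t$ with $s \in \I_k$, $t \in \I_m$,
$$
[J^{ij}_{s,t}(Y_s)]_{2p} \leq (R^{m-k+1})_{ij}.
$$
\end{proposition}

\begin{proof}
Put $Z_r:=Y_r$ for $r \leq s$ and $Z_r:=\Phi_{s,r}(Y_s)$ for $r \geq s$. This process is admissible, with majorants $V_{ij}\mathbf 1_{r \leq s}+|K'_{ij}|\mathbf 1_{r>s}$. Let $\Gamma_{u,v}$ solve the linear equation $\partial_v\Gamma_{u,v}=\nabla b'(v,Z_v)\Gamma_{u,v}$, $\Gamma_{u,u}={\rm Id}$. Then $J_{s,t}(Y_s)=\Gamma_{s,t}$. Fix an even integer $q \geq 6p$.

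1.~We show that, for $t_l \leq u \leq v \leq t_{l+1}$,
\begin{equation}
\label{block}
\bigl(\E_{\F_{t_{l-2}}}|\Gamma^{ij}_{u,v}|^q\bigr)^{\frac1q} \leq R_{ij}.
\end{equation}
Since $\nabla b'$ is bounded,
$$
\Gamma_{u,v}={\rm Id}+\sum_{n \geq 1}\int_{u<s_n<\dots<s_1<v}\nabla b'(s_1,Z_{s_1})\cdots\nabla b'(s_n,Z_{s_n})ds_1 \dots ds_n.
$$
The $(i,j)$ block of $\nabla b'$ is
$$
\mathbf 1_{i=j}\sum_{i'}a_{ii'}\nabla_xK'_{ii'}+a_{ij}\nabla_yK'_{ij}.
$$
So the $(i,j)$ block of the $n$-th term is a linear combination of iterated integrals of products of $n$ matrices, each of them a derivative of one kernel along one pair of particles. The coefficients are non-negative, and their sum is at most $(({\rm Id}+a)^n)_{ij}$.

The norm of each such matrix integral is at most the sum of the absolute values of $d^{n+1} \leq d^{2n}$ scalar iterated integrals. Let $\Xi$ be one of them. It depends only on $Z^S$ for a set $S$ with $|S| \leq 2n$. It is of the type considered in Proposition \ref{prop1}(\textit{ii}), with $D=d|S|$ and $(r_0,r_1,r_2)=(t_{l-1},t_l,t_{l+1})$: the functions $f$ are components of the kernels, extended by zero outside the time interval $[u,v]$.

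Ordering the time variables, we write $\Xi^{2q}$ as a sum of $(2qn)!/(n!)^{2q} \leq (2q)^{2qn}$ integrals of the same type with $2qn$ factors. Hence, by Propositions \ref{prop2}(\textit{ii}) and \ref{prop1}(\textit{ii}),
$$
\E_{\F_{t_{l-2}}}|\Xi|^q \leq C_1^{2n}\Bigl((2q)^{2qn}c^{2nd}(16\sqrt\delta)^{2qn}\Bigr)^{\frac12}.
$$
Minkowski's inequality now gives \eqref{block} with $C_2:=32qd^2(C_1^2c^d)^{1/q}$.

2.~Write $\Gamma_{s,t}=\Gamma_m\cdots\Gamma_k$, where $\Gamma_l$ corresponds to the interval $\I_l \cap [s,t]$. Then
$$
|\Gamma^{ij}_{s,t}| \leq \sum\prod_{l=k}^m\bigl|\Gamma_l^{i_{l+1}i_l}\bigr|,
$$
the sum being over all sequences $j=i_k,i_{k+1},\dots,i_{m+1}=i$. Split each product into three products according to the residue of $l$ modulo $3$, and apply H\"older's inequality with exponents $6p$. Since $\Gamma_{l'}$ is $\F_{t_{l-2}}$-measurable for $l' \leq l-3$, we can apply \eqref{block} successively within each residue class, starting from the last factor. We obtain
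$$
\Bigl[\prod_{l=k}^m\bigl|\Gamma_l^{i_{l+1}i_l}\bigr|\Bigr]_{2p} \leq \prod_{l=k}^mR_{i_{l+1}i_l}.
$$
It remains to sum over the sequences.
\end{proof}

We now fix the constant $\delta_0(d,p,\varepsilon) \leq \frac{1}{384}$ by requiring that $3C_2\sqrt\delta<1$ and
$$
\lambda:=(1-3C_2\sqrt\delta)^{-1} \leq 2^{\frac{\varepsilon}{2}}.
$$
Put $\delta_0(d,p):=\delta_0(d,p,\frac12)$ and $\delta_0(d):=\delta_0(d,1)$.

The matrix $R^n$ is a power series in $a$ with non-negative coefficients, and the value of this series at the number $2$ is $\lambda^n$. Hence, for all $L \geq 0$,
\begin{equation}
\label{rows}
\sum_{j:\,\dist(i,j) \geq L}(R^n)_{ij} \leq 2^{-L}\lambda^n.
\end{equation}
Also, by \eqref{grid} and $\lambda \leq 2^{1/4}$, for $s \leq t$ with $s \in \I_l$, $t \in \I_m$,
\begin{equation}
\label{geom}
\lambda^{m-l+1} \leq C(t/s)^{\frac{\varepsilon}{2}}, \qquad \sum_{k \leq l}h_k^{\frac12}\lambda^{m-k+1} \leq C\sqrt s\,(t/s)^{\frac{\varepsilon}{2}}.
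\end{equation}

\begin{proposition}
\label{prop4}
Let $Y$ be admissible with drift $\beta$, and let $b'$ be a regular drift with flow $\Phi$. Then, for $t \in \I_m$,
\begin{equation}
\label{comp}
[Y^i_t-\Phi^i_{0,t}(Y_0)]_p \leq \sum_{k \leq m}h_k^{\frac12}\sum_j(R^{m-k+1})_{ij}\,\xi_{jk},
\end{equation}
where $\xi_{jk}:=[\beta^j-b'^j(\cdot,Y)]_{2p,k} \leq C(d,p)$.
\end{proposition}

\begin{proof}
After subtracting $W$, both processes solve ordinary differential equations. Differentiating $s \mapsto \Phi_{s,t}(Y_s)$, we obtain for a.e.\,path the variation of constants (Alekseev-Gr\"obner) formula
\begin{equation}
\label{voc}
Y^i_t-\Phi^i_{0,t}(Y_0)=\sum_j\int_0^tJ^{ij}_{s,t}(Y_s)\bigl(\beta^j_s-b'^j(s,Y_s)\bigr)ds,
\end{equation}
where the sum is finite. We apply the Cauchy-Schwarz inequality on each $\I_k$ and then H\"older's inequality on $\Omega$. By Minkowski's inequality and Proposition \ref{prop3}, the $L^{2p}(\Omega)$ norm of $\|J^{ij}_{\cdot,t}(Y)\|_{L^2(\I_k \cap [0,t])}$ is at most $h_k^{1/2}(R^{m-k+1})_{ij}$. This gives \eqref{comp}. The bound on $\xi_{jk}$ follows from \eqref{mom}.
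\end{proof}

By \eqref{rows} and \eqref{geom}, the coefficients of $\xi_{jk}$ in \eqref{comp} add up to at most $C\sqrt t$. So the right-hand side tends to zero whenever each $\xi_{jk}$ does.

\subsection{Proof of Theorem \ref{thm1}}
Choose finite sets $\Lambda_n \uparrow I$ and put
$$
K^n_{ij}:=\mathbf 1_{i,j \in \Lambda_n}E_{1/n}\bigl(K_{ij}\mathbf 1_{|K_{ij}| \leq n}\bigr),
$$
where $E_{1/n}$ is the Friedrichs mollifier in $(x,y)$. By Jensen's inequality and the translation invariance of \eqref{fb}, $K^n_{ij} \in \mathbf F_\delta$. Also, $K^n_{ij} \to K_{ij}$ in $L^2(\I_k \times \mathcal B)$ for every ball $\mathcal B \subset \R^{2d}$. The corresponding drifts $b^n$ are regular. Let $X^n$ be the solution with drift $b^n$ and initial configuration $X_0$. It is admissible and adapted to the filtration of $X_0$ and $W$.

\medskip

1.~\textit{Convergence of the drifts.} We claim that, for all $j \neq l$ and $k$,
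\begin{equation}
\label{unif}
\sup_Y\,[(K_{jl}-K^n_{jl})(\cdot,Y^j,Y^l)]_{2p,k} \to 0 \quad \text{ as } n \to \infty,
\end{equation}
the supremum being over all admissible $Y$ with $Y_0=X_0$. By \eqref{displ}, the pair $(Y^j,Y^l)$ stays in a large ball $\mathcal B$ with probability close to one, uniformly in $Y$. Apply Proposition \ref{prop2}(\textit{ii}) to
$$
\Psi:=1 \wedge \int_{\I_k}\bigl(\mathbf 1_{\mathcal B}|K_{jl}-K^n_{jl}|^2\bigr)(t,Y^j_t,Y^l_t)dt.
$$
Since $\Psi^2 \leq \Psi$, we get $\E\Psi \leq C_k\|K_{jl}-K_{jl}^n\|_{L^2(\I_k \times \mathcal B)} \to 0$. So the $L^2(\I_k)$ norms in \eqref{unif} tend to zero in probability, uniformly in $Y$. All their moments are bounded by \eqref{mom}, which proves \eqref{unif}. Summing over $l$ with weights $a_{jl}$, we obtain
$$
\theta^n_{jk}:=\sup_Y\,[(b^j-b^{n,j})(\cdot,Y)]_{2p,k} \to 0.
$$

\medskip

2.~\textit{Existence.} Apply Proposition \ref{prop4} to $Y=X^{n'}$ and $b'=b^n$. Then $\xi_{jk} \leq \theta^n_{jk}+\theta^{n'}_{jk}$, so $[X^{n,i}_t-X^{n',i}_t]_p \to 0$ for every $i$ and $t$. Hence each $X^{n,i}$ converges in measure on $[0,T] \times \Omega$ to a process $X^i$ that is progressively measurable with respect to the filtration of $X_0$ and $W$.

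Estimate \eqref{krylov} passes to $X$ for continuous compactly supported $f$. Therefore the occupation measure of $(t,X^j_t,X^l_t)$ is absolutely continuous. Dropping the indices $j,l$, write
$$
K^n(X^n)-K(X)=(K^n-K^{n_0})(X^n)+\bigl(K^{n_0}(X^n)-K^{n_0}(X)\bigr)+(K^{n_0}-K)(X).
$$
For large $n$ and $n_0$, the first term is small in measure on $\I_k \times \Omega$ by \eqref{unif}, and the third term by absolute continuity. For fixed $n_0$, the second term tends to zero in measure by continuity of $K^{n_0}$. By \eqref{mom}, $K^n(X^n)$ is bounded in $L^2(\I_k \times \Omega)$ uniformly in $n,k,j,l$. Since $\sum_kh_k^{1/2}<\infty$, we conclude that
\begin{equation}
\label{limit}
K^n(X^n) \to K(X) \text{ in } L^1([0,T] \times \Omega), \qquad \E\int_{\I_k}|K(X)|^2dt \leq C.
\end{equation}
Summing over $l$, we get $b^{n,j}(\cdot,X^n) \to b^j(\cdot,X)$ in $L^1([0,T] \times \Omega)$. Thus $X$ has a continuous version that is a strong solution of \eqref{sde} and satisfies \eqref{energy}.

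\medskip

3.~\textit{Uniqueness.} Let $Y$ be any admissible process with $Y_0=X_0$. Taking $b'=b^n$ in \eqref{comp} and letting $n \to \infty$, we obtain
\begin{equation}
\label{comp2}
[Y^i_t-X^i_t]_p \leq \sum_{k \leq m}h_k^{\frac12}\sum_j(R^{m-k+1})_{ij}\,[\beta^j-b^j(\cdot,Y)]_{2p,k}.
\end{equation}
If $Y$ is a solution satisfying \eqref{energy}, the right-hand side vanishes, so $Y=X$.

Uniqueness is also local. If $Y$ is admissible and $\beta=b(\cdot,Y)$ up to a stopping time $\tau$, then $Y=X$ up to time $\tau$. To see this, multiply \eqref{voc}, with $b'=b^n$, by $\mathbf 1_{t \leq \tau}$. The proof of \eqref{comp} then applies with $\theta^n_{jk}$ in place of $\xi_{jk}$.

\medskip

4.~\textit{Proof of} 1). It suffices to consider a regular drift and $0<\eta<\infty$. Put $s:=\eta^2 \wedge t$, and let $s \in \I_l$, $t \in \I_m$. Apply \eqref{comp} to the process that equals $x+W$ up to time $s$ and follows the flow afterwards. For this process $\xi_{jk}=0$ if $k>l$, so by \eqref{rows} and \eqref{geom}
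$$
[\Phi^i_{s,t}(x+W_s)-\Phi^i_{0,t}(x)]_p \leq C\sqrt s\,(t/s)^{\frac{\varepsilon}{2}}.
$$
The same holds for $y$. Next, the processes $x+\sigma(y-x)+W$, $\sigma \in [0,1]$, are admissible. Integrating the derivative of $\Phi_{s,t}$ in $\sigma$ and using Proposition \ref{prop3}, we get
$$
[\Phi^i_{s,t}(y+W_s)-\Phi^i_{s,t}(x+W_s)]_p \leq \eta\lambda^{m-l+1} \leq C\eta\,(t/s)^{\frac{\varepsilon}{2}}.
$$
Since $\sqrt s \leq \eta$ and $t/s \leq 1+t/\eta^2$, these three bounds give 1).

\medskip

5.~\textit{Proof of} 2). Put $\Lambda:=\{j \mid \dist(i,j) \leq L\}$. Let $\tilde X$ solve the system in which $K_{jl}$ is replaced by $0$ unless $j,l \in \Lambda$. Then $\tilde X^i(x)=\tilde X^i(y)$, since this is true for the approximations. Apply \eqref{comp2} to this system, with $Y=X(x)$. The two drifts of particle $j$ agree if $\dist(i,j)<L$. So \eqref{rows} and \eqref{geom} give $[X^i_t(x)-\tilde X^i_t(x)]_p \leq C2^{-L}\sqrt t$. The same holds for $y$, and 2) follows. \hfill \qed

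\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\subsection{Proof of Theorem \ref{thm2}}
Let $\bar X$ be any solution of \eqref{mv} in the stated class. Put $\bar b(t,x):=\int K(t,x,y)\mu_t(dy)$ where the integral converges absolutely, and $\bar b:=0$ elsewhere. By Jensen's inequality, $\bar b \in \mathbf F_\delta$, as a kernel that does not depend on $y$. We adjoin a second, free particle and apply Theorem \ref{thm1} and Remark \ref{stop_rem}. It follows that $\bar X$ satisfies \eqref{energy} and is a non-anticipating function of $(\bar X_0,W)$.

Let $\bar X^i$ be the same function of $(X^i_0,W^i)$. These processes are independent, and they form an admissible family with $V_{ij}=|\bar b|$. We apply \eqref{comp2} to this family. Since $\sum_la_{jl}=1$, the difference of the drifts of particle $j$ is
$$
\sum_la_{jl}\psi_l, \qquad \psi_l:=\bar b(\cdot,\bar X^j)-K(\cdot,\bar X^j,\bar X^l).
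$$
Conditionally on $\bar X^j$, the $\psi_l$, $l \neq j$, are independent centred random elements of the Hilbert space $L^2(\I_k)$. By \eqref{mom}, $[\psi_l]_{2p,k} \leq C$. The Marcinkiewicz-Zygmund inequality in Hilbert space gives
$$
\Bigl[\sum_la_{jl}\psi_l\Bigr]_{2p,k} \leq C_p\Bigl(\sum_la_{jl}^2[\psi_l]_{2p,k}^2\Bigr)^{\frac12} \leq C\Bigl(\sum_la_{jl}^2\Bigr)^{\frac12}.
$$
Now \eqref{chaos} follows from \eqref{comp2}, \eqref{rows} and \eqref{geom}.

In particular, $\bar X^1_t$ is the limit, as $N \to \infty$, of the first particle of the mean-field system. This limit does not depend on the choice of $\bar X$, which proves uniqueness.

To prove existence, let $\bar X^{n,i}$ be the classical solutions \cite{S} of \eqref{mv} with the truncated and mollified kernels $K^n$. Estimate \eqref{chaos} holds for them uniformly in $n$. For each fixed $N$, the particle systems with kernels $K^n$ converge as $n \to \infty$. Therefore
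$$
\limsup_{n,n' \to \infty}\,[\bar X^{n,i}_t-\bar X^{n',i}_t]_p \leq CN^{-\frac12} \quad \text{ for every } N,
$$
and so $\bar X^{n,i}$ converges to a process $\bar X^i$. The pairs $(\bar X^{n,1},\bar X^{n,2})$ are admissible, so the proof of \eqref{limit} applies to them. It shows that $K^n(\cdot,\bar X^{n,1},\bar X^{n,2}) \to K(\cdot,\bar X^1,\bar X^2)$ in $L^1([0,T] \times \Omega)$, and that the limit is square integrable on each $\I_k \times \Omega$. Conditioning on $(X_0^1,W^1)$, we see that $\bar X^1$ is a strong solution of \eqref{mv} in the stated class. \hfill \qed

\subsection{Proof of Theorem \ref{thm3}}
1.~Fix $z \in \mathcal O_m$, and divide the particles into groups according to their positions in $z$. Choose $r>0$ such that in the neighbourhood
$$
U_z:=\{x \mid \max_i|x^i-z^i|<r\}
$$
particles from different groups are at distance at least $r$. For pairs from different groups, replace $K_{ij}$ by the bounded kernel $K_{ij}\mathbf 1_{|x-y| \geq r}$. The resulting drift $b_z$ equals $b$ on $U_z$.

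We rewrite $b_z$ with weights $a'_{ij}=\frac{1}{2(m-1)}$ inside the groups and $a'_{ij}=\frac{1}{2(N-1)}$ between them, multiplying the kernels by $a_{ij}/a'_{ij}$. (If $m=1$, there are no pairs inside the groups.) These weights satisfy \eqref{weights}. The new kernels inside the groups are bounded by $2c_d|x-y|^{-1}$, so by Hardy's inequality their form-bound is at most $\delta_0(d)$. Thus Theorem \ref{thm1} applies to $b_z$. Denote the solutions by $X^z$. They have no collisions at positive times: apply Proposition \ref{prop2}(\textit{ii}) to the indicator of a collision during $\I_k$, which is a null event for Brownian motion.

\medskip

2.~Start $X^x$ at $x$ and follow it until it leaves $U_x$. At that time it is in $\mathcal O_1$, where $b$ is locally bounded. By \cite{V} and localization, it has a unique strong continuation up to the time $\zeta$ at which it has left all compact subsets of $\mathcal O_1$. Call this solution $X$.

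Any other solution without collisions at positive times has a.s.\,finite energy on compact subintervals of $]0,\zeta'[$, where $\zeta'$ is its lifetime. If we switch off its drift at a stopping time smaller than $\zeta'$ and not exceeding the exit time from $U_x$, it becomes admissible by Remark \ref{stop_rem}. By the local uniqueness proved in Step 3 of the proof of Theorem \ref{thm1}, it coincides with $X^x$ until it leaves $U_x$. Afterwards it coincides with $X$ by \cite{V}.

\medskip

3.~Let $\mathcal K \subset \mathcal O_m$ be compact. Choose $\rho>0$ and finitely many sets $U_z$ such that the $\rho$-neighbourhood of each point of $\mathcal K$ lies in one of them. By \eqref{displ}, there is $h>0$ such that each of the corresponding $X^z$, from any initial configuration, moves by less than $\rho$ during time $h$ with probability at least $\frac12$.

Let stopping times $0<\sigma_n<\zeta$ increase to $\zeta$, and let $\tau_n$ be the first time in $[\sigma_n,\zeta[$ at which $X \in \mathcal K$ (infinite if there is none). The events $A_n:=\{\tau_n \leq T\}$ decrease. On $A_n$ we have $X_{\tau_n} \in \mathcal O_1$. After time $\tau_n$, the process $X$ coincides with one of the collision-free solutions $X^z$ for as long as the latter stays in $U_z$. Hence
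$$
\mathbf P\bigl(A_n \cap \{\zeta>\tau_n+h\}\bigr) \geq \tfrac12\mathbf P(A_n).
$$
On $\bigcap_nA_n$ we have $\zeta \leq T$ and $\tau_n \to \zeta$. So only finitely many of the events on the left-hand side occur, and $\mathbf P(A_n) \to 0$. Thus, a.s.\,on $\{\zeta \leq T\}$, the solution does not visit $\mathcal K$ at times sufficiently close to $\zeta$. Since $T$ and $\mathcal K$ are arbitrary, the proof is complete. \hfill \qed

\begin{thebibliography}{99}

\bibitem[BFGM]{BFGM} L.\,Beck, F.\,Flandoli, M.\,Gubinelli and M.\,Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, {\em Electron.\,J.\,Probab.}, \textbf{24} (2019), Paper No.\,136.

\bibitem[BD]{BD} M.\,Bou\'e and P.\,Dupuis, A variational representation for certain functionals of Brownian motion, {\em Ann.\,Probab.}, \textbf{26} (1998), 1641-1659.

\bibitem[BK]{BK} S.\,E.\,Boutiah and D.\,Kinzebulatov, Strong solutions of SDEs with critical discontinuities in diffusion coefficients, arXiv:2608.28528.

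\bibitem[D]{D} A.\,M.\,Davie, Uniqueness of solutions of stochastic differential equations, {\em Int.\,Math.\,Res.\,Not.} (2007), Art.\,ID rnm124.

\bibitem[Do]{Do} R.\,L.\,Dobrushin, Prescribing a system of random variables by conditional distributions, {\em Theory Probab.\,Appl.}, \textbf{15} (1970), 458-486.

\bibitem[F]{F} H.\,F\"ollmer, An entropy approach to the time reversal of diffusion processes, {\em Lecture Notes in Control and Information Sciences}, \textbf{69} (1985), 156-163.

\bibitem[FJ]{FJ} N.\,Fournier and B.\,Jourdain, Stochastic particle approximation of the Keller-Segel equation and two-dimensional generalization of Bessel processes, {\em Ann.\,Appl.\,Probab.}, \textbf{27} (2017), 2807-2861.

\bibitem[GLM]{GLM} L.\,Galeati, K.\,L\^e and A.\,Mayorcas, Quantitative propagation of chaos for singular interacting particle systems driven by fractional Brownian motion, arXiv:2403.05454.

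\bibitem[HRZ]{HRZ} Z.\,Hao, M.\,R\"ockner and X.\,Zhang, Strong convergence of propagation of chaos for McKean-Vlasov SDEs with singular interactions, {\em SIAM J.\,Math.\,Anal.}, \textbf{56} (2024).

\bibitem[JTT]{JTT} J.-F.\,Jabir, D.\,Talay and M.\,Toma\v{s}evi\'c, Mean-field limit of a particle approximation of the one-dimensional parabolic-parabolic Keller-Segel model without smoothing, {\em Electron.\,Commun.\,Probab.}, \textbf{23} (2018).

\bibitem[K]{K} D.\,Kinzebulatov, On particle systems and critical strengths of general singular interactions, arXiv:2402.17009.

\bibitem[KM]{KM} D.\,Kinzebulatov and K.\,R.\,Madou, Strong solutions of SDEs with singular (form-bounded) drift via R\"ockner-Zhao approach, arXiv preprint (2023).

\bibitem[Kr]{Kr} N.\,V.\,Krylov, Stochastic It\^o equations and parabolic second-order equations with singular drift, arXiv:2605.03236.

\bibitem[KrR]{KR} N.\,V.\,Krylov and M.\,R\"ockner, Strong solutions of stochastic equations with singular time dependent drift, {\em Probab.\,Theory Related Fields}, \textbf{131} (2005), 154-196.

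\bibitem[L]{L} D.\,Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions, {\em Probab.\,Math.\,Phys.}, \textbf{4} (2023), 377-432.

\bibitem[LZ]{LZ} D.\,Luo and G.\,Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

\bibitem[RZ]{RZ} M.\,R\"ockner and G.\,Zhao, SDEs with critical time dependent drifts: strong solutions, arXiv:2103.05803.

\bibitem[S]{S} A.-S.\,Sznitman, Topics in propagation of chaos, {\em Lecture Notes in Math.}, \textbf{1464} (1991), 165-251.

\bibitem[V]{V} A.\,Yu.\,Veretennikov, Strong solutions and explicit formulas for solutions of stochastic integral equations, {\em Math.\,USSR-Sbornik}, \textbf{39} (1981), 387-403.

\end{thebibliography}
\end{document}
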